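# About the microcanonical distribution of crystal defects with fixed total size and energy

Claude

*Autonomous unpublished manuscript*

***Keywords***: *defects in a crystal, microcanonical ensemble, integer partitions, giant defect, maximum entropy.*

**Abstract**

It is shown that an ensemble of defects with prescribed power sums of their sizes can be counted with relative error tending to zero, even when no maximum-entropy distribution exists. In that case exactly one giant defect appears. For integer powers the formulas cover every feasible set of moments, which answers Question 1 of McKinley, Michelen and Perkins. For defects of size $v$ and energy $v^\gamma$, with any real $\gamma>0$, $\gamma\ne1$, all regimes on the natural energy scale are determined, apart from one threshold point.

## Introduction

Umirzakov [2] showed that the defect distribution of Fedoseev [1] is inconsistent. He observed that its two conservation conditions call for the microcanonical ensemble, but did not compute that ensemble. The present work computes it. Whether the conditions describe a real crystal, which [2] also disputes, is not considered here.

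The closest result is that of McKinley, Michelen and Perkins [3]. They count partitions with prescribed sums of integer powers of the parts, assuming that a maximum-entropy distribution exists. Their Question 1 asks for the asymptotics when it does not. I know of no earlier answer. Grand canonical ensembles of partitions with energies are treated in [4].

Concentration of an excess in one summand is a known mechanism for identically distributed variables [5], also under several constraints [6–8] and for random allocations [9]. From earlier work I take this idea, the conditioning of geometric variables [3,10], and the boundary analysis of entropy problems [11].

## Main part

**1.** According to conditions (1) and (2) of [1], as reported in [2], the numbers $n_v$ of defects of size $v\ge1$ satisfy

$$\sum_v vn_v=N,\qquad \sum_v vu_vn_v=U. \tag{a}$$

We take $vu_v=v^\gamma$. For example, the surface energy of a fractal defect of area $v^{2/D}$ gives $\gamma=2/D$.

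More generally, fix a finite set $J\subset[0,\infty)$ with $|J|\ge2$. Let $m$ be its least element, $d$ its greatest and $d'$ its second greatest. Let $W(\mathbf N)$ be the number of sequences of nonnegative integers $(n_v)$ with

$$N_j\le\sum_v v^jn_v<N_j+1\qquad(j\in J). \tag{b}$$

For integer $j$ we take $N_j$ to be an integer, so that (b) is an equality. In the microcanonical ensemble these sequences are equally probable.

Let $\Lambda$ be the lattice of integer-valued polynomials with exponents in $J\cap\mathbb Z$. Let $\kappa$ be the index in $\Lambda$ of the polynomials with integer coefficients. Call $\mathbf N$ *admissible* if $\sum_j z_jN_j\in\mathbb Z$ for all $z\in\Lambda$. Otherwise $W=0$. Subtracting $(v^j)_{j\in J}$ preserves admissibility.

Put $g(x)=(x^j)_{j\in J}$ and $\theta(x)=\theta\cdot g(x)$ for $\theta\in\mathbb R^J$. The coordinate vectors are denoted by $e_j$. Define

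$$\Phi(\theta)=-\int_0^\infty\ln(1-e^{-\theta(x)})\,dx,\qquad \mu(\theta)=\int_0^\infty\frac{g(x)\,dx}{e^{\theta(x)}-1}.$$

Call $\beta$ *regular* if $\beta_m>0$, $\beta(x)>0$ for all $x>0$, and its degree $q=\max\{j:\beta_j\ne0\}$ is positive. For regular $\beta$ set

$$H=\int_0^\infty\frac{gg^{\mathsf T}e^{\beta(x)}}{(e^{\beta(x)}-1)^2}\,dx,\qquad \sigma^2=\frac1{(H^{-1})_{dd}},\qquad \Pi=\frac{\kappa\rho\,s^{-\sum_{j\in J}j}}{(2\pi s)^{(m+|J|)/2}\sqrt{\det H}}.$$

Here $s$ is the large parameter, $\rho=\beta_m^{1/2}$ if $m>0$, and $\rho=(1-e^{-\beta_0})^{1/2}$ if $m=0$. Below, $c$ and $C$ denote positive constants independent of $s$.

**2.** Suppose that

$$\alpha=\mu(\beta)+\Delta e_d,\qquad \beta\text{ regular},\qquad \Delta\ge0,\qquad \Delta\beta_d=0. \tag{c}$$

Put $M=\Phi(\beta)+\beta\cdot\alpha$ and $\delta_0=1-d'/d$.

For $\Delta>0$ the exponent requires one more definition. Let $\tilde\Phi$ be the Taylor polynomial of $\Phi$ at $\beta$, of degree $\ell\ge\max(2,1/\delta_0)$. Its coefficients are the convergent integrals obtained by differentiating under the integral sign. Consider

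$$\Psi(\theta,t)=\tilde\Phi(\theta)+\theta\cdot\alpha-\theta_dt-\sum_{j<d}\theta_jt^{j/d}\nu_j. \tag{d}$$

At $\nu=0$ the point $(\beta,\Delta)$ is critical. Its Hessian $\begin{pmatrix}H&-e_d\\-e_d^{\mathsf T}&0\end{pmatrix}$ is invertible, since $H$ is positive definite. So for small $\nu$ there is a unique nearby critical point, analytic in $\nu$. Let $(\theta,t_s)$ be this point for $\nu_j=s^{j/d-1}$, and let $E_s$ be the critical value.

**Theorem 1.** *Assume (c). Let $s\to\infty$ with $\mathbf N$ admissible, $y=(N_js^{-j})_{j\in J}$, and $r=y-s\alpha$ bounded. Fix a sufficiently small $\varepsilon>0$.*

*(i) If $\Delta=0$, then $W\sim\Pi e^{sM+\beta\cdot r}$. With probability tending to one, no defect is larger than $s^{1+\varepsilon}$.*

*(ii) If $\Delta>0$, then*

$$W\sim\Pi\,\frac{\sqrt{2\pi}\,\sigma}{d}\,\Delta^{1/d-1}s^{1/2+1/d}\,e^{sE_s+\beta\cdot r}. \tag{e}$$

*With probability tending to one, exactly one defect is larger than $s^{1+\varepsilon}$. For its size $L$, the variable $\sqrt s\,(L^ds^{-d-1}-t_s)$ converges in law to $\mathcal N(0,\sigma^2)$.*

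*In both cases, for fixed $0<x'<x''$, in probability,*

$$\frac1s\sum_{x's\le v\le x''s}n_v\to\int_{x'}^{x''}\frac{dx}{e^{\beta(x)}-1}. \tag{f}$$

For integer exponents and $\beta$ with nonzero coordinates, the count in (i) and the profile (f) are those of [3].

For integer $J$, the value $E_s$ is analytic in $s^{-1/d}$. The exponent in (e) is then a finite sum,

$$sE_s=Ms+c_1s^{1-1/d}+\dots+c_d+o(1),$$

whose coefficients are found by solving the critical equations of (d) order by order.

**3.** According to [3], where $J$ consists of integers and $s=\sqrt n$, a vector $\alpha$ is feasible if $\alpha=\int gf\,dx$ for some density $f\ge0$ of positive mass.

**Lemma 1.** *If $J\subset\mathbb Z$, every feasible $\alpha$ has the form (c).*

*Proof.* Let $\mathcal C$ be the closed cone of all $\theta$ with $\theta(x)\ge0$ for $x>0$. On $\mathcal C\setminus\{0\}$ we have $\theta\cdot\alpha=\int\theta f>0$, so $\theta\cdot\alpha\ge c|\theta|$ on $\mathcal C$. The function $\Phi$ is nonnegative and, by Fatou's lemma, lower semicontinuous. Hence $\Phi(\theta)+\theta\cdot\alpha$ attains its minimum on $\mathcal C$ at some $\beta$. Finiteness of $\Phi(\beta)$ gives $q>0$.

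Differentiating in a direction $h\in\mathcal C$, by monotone convergence, gives

$$\int_0^\infty\frac{h(x)\,dx}{e^{\beta(x)}-1}\le h\cdot\alpha. \tag{g}$$

For $h=x^m$ the integral would diverge if $\beta$ had a positive zero or if $\beta_m=0$. So $\beta$ is regular.

For $j\le q$ we have $x^j\le C\beta(x)$. Thus $\beta_j$ can be varied in both directions, and $\alpha_j=\mu_j(\beta)$. This settles the case $q=d$.

If $q<d$, then (g) with $h=x^d$ gives $\Delta:=\alpha_d-\mu_d(\beta)\ge0$. For $q<j<d$ and any $\epsilon>0$, the polynomials $\pm x^j+\epsilon x^d+C_\epsilon x^m$ lie in $\mathcal C$ when $C_\epsilon$ is large. Then (g) gives $|\alpha_j-\mu_j(\beta)|\le\epsilon\Delta$, so $\alpha_j=\mu_j(\beta)$. ∎

When $\Delta=0$, the function $1/(e^{\beta(x)}-1)$ is the entropy maximizer of [3]. Consequently (e) answers Question 1 of [3] for every $J$.

**4.** Write $\|\cdot\|$ for the distance to the nearest integer, and put $Q(\lambda)=\sum_{s\le v\le3s}\|\lambda(v)\|^2$. The following elementary estimate replaces the equidistribution theorem used in [3] and also allows real exponents.

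**Lemma 2.** *For $\lambda$ in a fixed bounded subset of $\mathbb R^J$ and large $s$,*

$$Q(\lambda)\ge c\min\Big(\sqrt s,\ \min_{z\in\Lambda}s\sum_{j\in J}s^{2j}(\lambda_j-z_j)^2\Big).$$

*Proof.* We may suppose that $Q\le c_0\sqrt s$ with $c_0$ small. Fix an integer $k>2d$. For integers $v\in[s,2s]$ and $1\le h\le\sqrt s$, the $k$-th difference of $\lambda$ at $v$ with step $h$ is $O(h^ks^{d-k})=o(1)$. Therefore

$$\|\lambda(v)\|\le2^k\sum_{i=1}^k\|\lambda(v+ih)\|+o(1).$$

Averaging over $h$ and using the Cauchy–Schwarz inequality gives $\|\lambda(v)\|\le C\sqrt{c_0}+o(1)<2^{-k-1}$.

Let $z(v)$ be the integer nearest to $\lambda(v)$. Its $k$-th difference with step one is an integer of modulus less than one, hence zero. So on these $v$, $z$ is an integer-valued polynomial of degree less than $k$.

Distinct powers of $x$ have a positive definite Gram matrix on $[1,2]$. Hence

$$Q\ge\sum_{s\le v\le2s}(\lambda(v)-z(v))^2\ge cs\sum_js^{2j}(\lambda_j-z_j)^2,$$

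where $j$ ranges over $J\cup\{0,\dots,k-1\}$. For $j\notin J$ this gives $z_j=O(s^{-1/4})$. Since $(k-1)!\,z_j$ is an integer, $z_j=0$. Thus $z\in\Lambda$. ∎

**5.** Fix $0<\delta<\min(\delta_0,1/2)$ and $0<\varepsilon<\delta/d$, and put $K=s^\varepsilon$. A defect is *small* if $v\le Ks$, and *large* otherwise. Let $B(\mathbf N')$ count the solutions of (b), with data $\mathbf N'$, that have only small defects. Let $\Phi_K$ be the integral $\Phi$ restricted to $(0,K]$.

On $(0,K]$ we have $|g|\le CK^d\beta$. So for $|\eta-\beta|\le2s^{-\delta}$ we have $\eta(x)=(1+o(1))\beta(x)$ there, even if $\eta_d<0$.

For $k\ge1$ the integrands of the $k$-th derivatives of $\Phi_K$ are then bounded by the integrable function $C(|g|/\beta)^ke^{-\beta/4}$. These derivatives are therefore uniformly bounded on this ball. At $\beta$, the Taylor coefficients of $\Phi_K$ and $\Phi$ differ by $O(e^{-cK^q})$.

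**Lemma 3.** *Uniformly in $|\eta-\beta|\le2s^{-\delta}$ and in admissible $\mathbf N'$, with $y'=(N'_js^{-j})$,*

$$B(\mathbf N')=\Pi\,e^{s\Phi_K(\eta)+\eta\cdot y'}\big[e^{-w\cdot H^{-1}w/2}+o(1)\big],\qquad w=\frac{y'+s\nabla\Phi_K(\eta)}{\sqrt s}. \tag{h}$$

*Proof.* Take independent geometric variables $n_v$, $v\le Ks$, with ratios $p_v=e^{-\eta(v/s)}$. Put $Z=\prod(1-p_v)^{-1}$ and $Y=\sum n_vg(v/s)$. Each configuration has probability $e^{-\eta\cdot Y}/Z$. On the event (b) we have $Y=y'+o(1)$. So $B=(1+o(1))Ze^{\eta\cdot y'}\,\mathbb P((b))$.

*The factor $Z$.* Put $F(x)=-\ln(1-e^{-\eta(x)})+m\ln\min(x,1)$. Then $F(0+)\to-2\ln\rho$. The derivative $F'$ is $O(x^{a-1})$ near zero for some $a>0$, and $O(x^de^{-\beta(x)/2})$ on $[1,K]$. Extended by zero beyond $K$, it converges in $L^1$. Euler's summation formula gives

$$\sum_{v\le Ks}F(v/s)=s\int_0^KF\,dx-\tfrac12F(0+)+\int_0^K\big(\{sx\}-\tfrac12\big)F'(x)\,dx+o(1).$$

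The last integral tends to zero by the Riemann–Lebesgue lemma. By Stirling's formula, $\sum_{v\le s}\ln(s/v)=s-\frac12\ln(2\pi s)+o(1)$. Hence

$$Z\sim\rho\,(2\pi s)^{-m/2}e^{s\Phi_K(\eta)}.$$

*The probability.* The function $g/(e^\eta-1)$ has uniformly bounded variation on $(0,K]$, so $\mathbb EY=-s\nabla\Phi_K(\eta)+O(1)$. The covariance of $Y$ is $s(H+o(1))$. The third absolute central moments of its summands total at most $C\sum|g(v/s)|^3p_v(1-p_v)^{-3}=O(s)$. Lyapunov's central limit theorem therefore applies.

Let $S_j=\sum v^jn_v$ and $\psi(\lambda)=\mathbb Ee^{2\pi i\lambda\cdot S}$. Since $p_v\ge c$ for $s\le v\le3s$,

$$|\psi(\lambda)|=\prod_v\Big(1+\frac{4p_v\sin^2\pi\lambda(v)}{(1-p_v)^2}\Big)^{-1/2}\le e^{-cQ(\lambda)}.$$

Replace the indicator of the unit cube in the noninteger coordinates of (b) by a continuous integrable function $h$ with compactly supported Fourier transform. Apply Fourier inversion in all coordinates.

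By admissibility the integrand is $\Lambda$-periodic. So the integral over the torus of integer coordinates equals $\kappa$ times the integral over a fundamental cell of $\Lambda$ centred at zero. There, with $\lambda_j=\xi_js^{-j-1/2}$, Lemma 2 gives

$$|\psi|\le e^{-c|\xi|^2}+e^{-c\sqrt s}.$$

The domain of $\xi$ has polynomial volume. By dominated convergence the smoothed probability equals

$$\frac{\kappa\,s^{-\sum j}}{(2\pi s)^{|J|/2}\sqrt{\det H}}\Big[e^{-w\cdot H^{-1}w/2}\int h+o(1)\Big].$$

The smoothing is removed by a standard device [12]. Take any sequence of parameters along which the Gaussian factor converges. Apply the formula to $h(x)=h_0(x)e^{i\omega\cdot x}$, with a fixed strictly positive $h_0$ of the same class. By Lévy's continuity theorem, the normalized measures weighted by $h_0$ converge weakly. This gives the formula for the unit cube, and (h) follows. ∎

**6.** *Proof of Theorem 1.* Let the large defects have sizes $sx_1\ge\dots\ge sx_k$, and put $G=\sum g(x_i)$. The number $B$ of ways to complete them with small defects is given by (h) with $y'=y-G$. Summing over nonempty multisets of large defects gives

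$$\sum e^{-c\sum x_i^q}=\prod_{v>Ks}\big(1-e^{-c(v/s)^q}\big)^{-1}-1=O(e^{-c'K^q}). \tag{i}$$

This is smaller than every power of $s$.

For $\Delta=0$ take $\eta=\beta$. The term $k=0$ gives the stated count. The other terms are negligible by (i), since $\beta(x)\ge cx^q$ for $x>K$.

Now let $\Delta>0$, and put $X=(st_s)^{1/d}$. By analyticity $|\theta-\beta|=O(s^{-\delta_0})$. The critical equations of (d) and the choice of $\ell$ give

$$s\Phi_K(\theta)+\theta\cdot y-\theta(X)=sE_s+\beta\cdot r+o(1),\qquad s\nabla\Phi_K(\theta)+y-g(X)=O(1). \tag{j}$$

Define

$$t=\frac1s\sum_ix_i^d,\qquad \varphi(t)=\sum_j\theta_j(st)^{j/d},\qquad \Omega(t)=\min\big(s(t-t_s)^2,\ s^{1-\delta}|t-t_s|\big).$$

The equation $\partial_t\Psi=0$ says that $\varphi'(t_s)=0$. The term of $\varphi$ with $j=d$ is linear in $t$. Hence, for all $t\ge0$,

$$|\varphi(t)-\varphi(t_s)|\le Cs^{1-\delta_0}\min\big((t-t_s)^2,|t-t_s|\big)=o(\Omega(t)). \tag{k}$$

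*Upper bound.* Apply (h) with $\eta=\theta+he_d$, where $h$ has the sign of $t-t_s$ and $|h|=c\min(|t-t_s|,s^{-\delta})$ with $c$ small. By (j) and the bound on second derivatives,

$$B\le C\Pi\exp\Big(sE_s+\theta(X)-\sum_i\theta(x_i)-c\,\Omega(t)\Big). \tag{l}$$

For $k=0$ this is negligible, because $\theta(X)=O(s^{1-\delta_0})$ while $\Omega(0)\ge cs^{1-\delta}$.

For $k\ge1$ write

$$\sum_i\theta(x_i)=\varphi(t)+\sum_{j<d}\theta_jD_j,\qquad D_j=\sum_ix_i^j-(st)^{j/d}.$$

Put $P_j=\sum_{i\ge2}x_i^j$. We claim that

$$\sum_{j<d}\theta_jD_j\ge cP_q. \tag{m}$$

Both sides vanish for $k=1$, so let $k\ge2$. By concavity and the inequality $x_i\le x_1$,

$$x_1^j\le(st)^{j/d}\le x_1^j+\tfrac jd\,x_1^{j-d}P_d\le x_1^j+\tfrac jd\,P_j.$$

Thus $(1-j/d)P_j\le D_j\le P_j$. Also $P_j\le K^{j-j'}P_{j'}$ for $j<j'$. It follows that $\sum_j\beta_jD_j\ge cP_q$.

It remains to treat $\chi=\theta-\beta$. If $q=d'$, then $\sum_{j<d}\chi_jD_j=o(P_q)$, and (m) holds.

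If $q<d'$, then $\theta_{d'}\to0$, and the equation $\partial_t\Psi=0$ gives

$$\theta_d=-\sum_{j<d}\tfrac jd\,\theta_jt_s^{j/d-1}\nu_j=o(\nu_{d'}).$$

Let primes on $H$ and $\chi$ denote deletion of the coordinate $d$. The equations $\partial_{\theta_j}\Psi=0$ for $j<d$ become

$$H'\chi'=\Delta^{d'/d}\nu_{d'}e_{d'}+o(\nu_{d'}).$$

The diagonal entries of $(H')^{-1}$ are positive, so $\chi_{d'}\ge c|\chi|$. Since $D_j=o(D_{d'})$ for $j<d'$, we get $\sum_{j<d}\chi_jD_j\ge0$. This proves (m).

Combining (k), (l) and (m), and using $\theta(X)=\varphi(t_s)$, gives

$$B\le C\Pi\exp\big(sE_s-cP_q-c\,\Omega(t)\big)\qquad(k\ge1). \tag{n}$$

There are only polynomially many choices of $x_1$. By (i), the total contribution of $k\ge2$ is negligible.

*One large defect.* Here $t=L^ds^{-d-1}$. By (n), the range $|t-t_s|>\Delta/2$ is negligible. In the remaining range, consecutive values of $L$ change $t$ by

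$$(1+o(1))\,d\,t^{1-1/d}s^{-1-1/d}=o(s^{-1/2}).$$

So by (n) the terms with $\sqrt s\,|t-t_s|>A$ contribute at most $C\Pi e^{sE_s}s^{1/2+1/d}(e^{-cA^2}+o(1))$.

For $\sqrt s\,|t-t_s|\le A$, use (h) with $\eta=\theta$. By (j), $w=-\sqrt s\,(t-t_s)e_d+o(1)$. By (k), $\varphi(t)-\varphi(t_s)=o(1)$. Therefore, uniformly in this range,

$$B\sim\Pi\,e^{sE_s+\beta\cdot r}\exp\Big(-\frac{s(t-t_s)^2}{2\sigma^2}\Big).$$

Summing over $L$ and then letting $A\to\infty$ proves (e) and the normal law.

Finally, under the independent geometric law, a fixed deviation from (f) has probability at most $e^{-cs}$ by Chernoff's bound. In each main term we condition on an event of probability at least $s^{-C}$, and the conditioned law is uniform up to a factor $1+o(1)$. This proves (f). ∎

**7.** As an example take $J=\{1,2\}$, $s=\sqrt N$ and $b=\pi/\sqrt6$. Let $U\equiv N\pmod2$ and $U=(2\zeta(3)b^{-3}+\Delta)N^{3/2}+O(1)$, with $\Delta>0$. Then $\beta(x)=bx$, $\kappa=2$, and

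$$H_{11}=\frac2b,\qquad H_{12}=\frac{6\zeta(3)}{b^4},\qquad \sigma^2=\frac{48}{5b}-\frac{18\zeta(3)^2}{b^7}.$$

To first order in $\nu=\nu_1$, the critical equations give $\chi_2=-b\nu/(2\sqrt\Delta)$ and $H_{11}\chi_1+H_{12}\chi_2=\nu\sqrt\Delta$. Substitute these in (d) and use the Hardy–Ramanujan formula for the partition number $p(N)$. The number of partitions of $N$ whose squared parts sum to $U$ is then

$$W\sim\frac{p(N)}{\sqrt\Delta\,N^{3/4}}\exp\Big(-b\sqrt\Delta\,N^{1/4}-\frac{b\Delta}4-\frac{3\zeta(3)}{2b^2}+\frac{b^2\sigma^2}{8\Delta}\Big).$$

**8.** Return to (a), with $J=\{1,\gamma\}=\{m,d\}$, $N_1=N$ and $N_\gamma=U$. Put $s=N_d^{1/(d+1)}$. Let $\mathbf N$ be admissible, with $N_m=as^{m+1}+O(1)$ for a fixed $a>0$. Define

$$I_{jk}=\int_0^\infty\frac{x^j\,dx}{e^{x^k}-1},\qquad a_-=I_{mm}\,I_{dm}^{-\frac{m+1}{d+1}},\qquad a_+=I_{md}\,I_{dd}^{-\frac{m+1}{d+1}}.$$

Here $I_{jk}=k^{-1}\Gamma(\frac{j+1}k)\zeta(\frac{j+1}k)$ if $j+1>k$, and $I_{jk}=\infty$ otherwise. Thus $a_+$ is finite exactly when $\gamma<2$.

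**Theorem 2.** *We have $a_-<a_+$, and the following statements hold.*

*(i) If $a<a_-$, then Theorem 1(ii) applies with*

$$\beta(x)=(I_{mm}/a)^{m/(m+1)}x^m,\qquad \Delta=1-(a/a_-)^{(d+1)/(m+1)}.$$

*One defect carries the fraction $\Delta$ of $N_d$.*

*(ii) If $a_-\le a<a_+$, then Theorem 1(i) applies.*

*(iii) Let $a>a_+$. Put $\omega_v=v^d-v^m$ and define $\tau>0$ by $\sum_{v\ge2}\omega_v/(e^{\tau\omega_v}-1)=N_d-N_m$. Then*

$$W\sim\frac{e^{\tau(N_d-N_m)}}{\sqrt{2\pi V}}\prod_{v\ge2}\frac1{1-e^{-\tau\omega_v}},\qquad V=\sum_{v\ge2}\frac{\omega_v^2e^{\tau\omega_v}}{(e^{\tau\omega_v}-1)^2}. \tag{o}$$

*Moreover $n_1/N_m\to1-a_+/a$ in probability, and (f) holds with $\beta(x)=bx^d$, where $b=I_{dd}^{d/(d+1)}$.*

*Proof.* Statement (i) follows by substituting in (c).

For (ii), each $\theta_m\in[0,I_{dm}^{m/(d+1)}]$ determines a unique $\theta_d\ge0$ with $\mu_d(\theta)=1$, and $\theta_d$ depends continuously on $\theta_m$. Along this curve $\mu_m$ is continuous for $\theta_m>0$. It is strictly decreasing, by strict convexity of $\Phi$. It equals $a_-$ at the right endpoint. As $\theta_m\to0$ it tends to $a_+$, by dominated convergence if $a_+<\infty$ and by Fatou's lemma otherwise. So $a_-<a_+$, and each $a\in[a_-,a_+)$ is attained at a regular point.

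In (iii) we have $d-m<1$, and $\gamma$ is not an integer. Eliminate $n_1=N-\sum_{v\ge2}vn_v$. Conditions (b) then say that $n_1\ge0$ and that $S=\sum_{v\ge2}\omega_vn_v$ lies in a unit interval with endpoint $N_d-N_m$.

Take independent geometric variables $n_v$, $v\ge2$, with ratios $e^{-\tau\omega_v}$. We have $cv^d\le\omega_v\le v^d$ and $\omega_v\sim v^d$. Riemann sums therefore give $\tau\sim bs^{-d}$ and $V\asymp s^{2d+1}$. The sum of third absolute central moments is $O(s^{3d+1})$.

Apply Lemma 2 to $\lambda\,(x^d-x^m)$ with $\lambda$ a bounded scalar. For $|\lambda|\le1/2$ the nearest point of $\Lambda$ is zero, and for $|\lambda|>1/2$ the noninteger coordinate is bounded away from zero. Hence

$$|\mathbb Ee^{2\pi i\lambda S}|\le\exp\big(-c\min(\sqrt s,\ s^{2d+1}\lambda^2)\big).$$

The inversion argument of Lemma 3 shows that the unit interval has probability $(1+o(1))(2\pi V)^{-1/2}$. This gives (o) if the condition $n_1\ge0$ is ignored.

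To restore that condition, put $S'=\sum_{v\ge2}v^mn_v$. Then $\mathbb ES'\sim a_+s^{m+1}$, and on the unit interval $n_1=N_m-S'+O(1)$. For $h=\pm c\tau$ with $c$ small we have $|h|v^m\le\tau\omega_v/2$. So

$$\ln\mathbb Ee^{h(S'-\mathbb ES')}\le C\sum_vv^{-2(d-m)}e^{-c(v/s)^d}=o(s^{m+1-d}).$$

By Chernoff's bound, a deviation of $S'$ by a fixed multiple of $s^{m+1}$ has probability at most $\exp(-cs^{m+1-d})$. This is negligible compared with $V^{-1/2}$. Thus, conditionally on the interval, $n_1=(a-a_++o(1))s^{m+1}>0$ with probability tending to one. The profile (f) follows as in Theorem 1. ∎

**9.** According to formula (3) of [1], as reproduced in [2], the number of defects of size $v=xs$ is asymptotically proportional to

$$x^{-1}\exp(-k_1x^{\gamma-1}-k_2x),$$

where $k_1$ depends on the temperature and on $s$. If $k_1$ is unbounded, this profile degenerates. Otherwise the logarithm of any limiting profile contains the term $-\ln x$.

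By (f), the logarithm of the true profile is $-\beta(x)+o(1)$ as $x\to\infty$, and $\beta$ is a finite sum of powers. So no choice of temperature or normalization makes the two profiles agree in any regime of Theorem 2.

## Conclusions

1. For integer exponents, Theorem 1 and Lemma 1 give the asymptotic number of configurations for every feasible moment vector. This answers Question 1 of [3], including the constant factor.
2. When no maximum-entropy distribution exists for integer exponents, the excess of the highest moment is carried by exactly one defect. Its size is asymptotic to $\Delta^{1/d}s^{1+1/d}$ and has normal fluctuations.
3. For $0<\gamma<1$ the ensemble (a) has three regimes as $U/N^{(1+\gamma)/2}$ increases. In the first, one defect contains a positive fraction of all atoms. The second has no condensate. In the third, defects of size one carry a positive fraction of the energy.
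4. For energies $v^\gamma$, the distribution of [1] differs from the microcanonical one in every regime of Theorem 2.
5. Two cases are not treated: the threshold $a=a_+$, and sets of three or more exponents, not all integers, for which (c) fails.

## References

[1] V.B. Fedoseev. The influence of the temperature and pressure on a fractal dimension of defects in crystal structures. *Butlerov Communications.* **2010**. V.23. No.14. P.36–42.

[2] I.H. Umirzakov. About the influence of the temperature and pressure on the fractal dimension of defects in crystal structures. arXiv preprint. **2013**.

[3] G. McKinley, M. Michelen, W. Perkins. Maximum entropy and integer partitions. arXiv:2012.14498.

[4] I. Fatkullin, V. Slastikov. Limit shapes for Gibbs ensembles of partitions. arXiv:1801.00812.

[5] A.V. Nagaev. Integral limit theorems taking large deviations into account when Cramér's condition does not hold. I, II. *Theory Probab. Appl.* **1969**. V.14.

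[6] S. Chatterjee. A note about the uniform distribution on the intersection of a simplex and a sphere. *J. Topol. Anal.* **2017**. V.9. P.717–738.

[7] K. Nam. Large deviations and localization of the microcanonical ensembles given by multiple constraints. arXiv:1809.04138.

[8] G. Gradenigo, S. Iubini, R. Livi, S.N. Majumdar. Localization transition in the discrete non-linear Schrödinger equation: ensembles inequivalence and negative temperatures. arXiv:1910.07461.

[9] A. Ottolini. Optimal support and condensation in random allocations. arXiv:2609.24848.

[10] B. Fristedt. The structure of random partitions of large integers. *Trans. Amer. Math. Soc.* **1993**. V.337. P.703–735.

[11] M. Junk. Maximum entropy for reduced moment problems. *Math. Models Methods Appl. Sci.* **2000**. V.10. P.1001–1025.

[12] L. Breiman. *Probability.* Addison-Wesley. **1968**. Chapter 10.
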